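# Optimal bounds on oddball masses from the odderon trajectory in $pp$ and $p\bar p$ elastic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine which masses a spin-3 oddball can have once the pomeron and the odderon of $pp$ and $p\bar p$ elastic scattering are specified. We work at tree level with massive spin-1/2 protons, and we use fixed-$t$ dispersion relations, crossing and positivity. The $C$-odd amplitude has no definite sign, but its Regge exponent is controlled by a subharmonic function of $\sqrt t$. This gives a mass bound that depends on the odderon in the physical region and strengthens the recent inequality $M_3\ge(M_2+M_4)/2$. We obtain the bound in closed form for linear trajectories. For equal slopes, the Chew–Frautschi extrapolation becomes a rigorous lower bound. We prove that the bound is optimal under our assumptions by constructing an amplitude for every mass above it. Finally, we find the exact threshold on subleading exchanges beyond which a fitted trajectory fixes the mass. For the fit that has been used to predict 3.2 GeV, they must be suppressed by about $s^{-3.8}$.

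## I. Introduction

Hadron scattering at large energy $\sqrt s$ and fixed momentum transfer $t$ is beyond the reach of perturbative QCD, and it is usually described by Regge trajectories. For $t\le0$ a trajectory $\alpha(t)$ gives the growth $s^{\alpha(t)}$ of an amplitude. For $t>0$ it passes through the spins and masses of the exchanged particles. The leading exchange that is even under charge conjugation $C$ is the pomeron, with $\alpha_{\mathbb P}(t)\approx1.0808+0.25\,t$ in GeV units [1]. Its $C$-odd partner is the odderon [2], for which D0 and TOTEM have reported evidence [3]. The particles on the odderon trajectory are expected to be glueballs with $J^{PC}=3^{--},5^{--},\dots$, called oddballs [4].

Magallanes, Sawasdipol, Pongkitivanichkul and Samart [5] added a spin-3 odderon to the tensor-pomeron model of Ref. [6]. They fitted $\alpha_{\mathbb O}(t)=1.062+0.189\,t$ and continued this line to $t>0$, which gave a spin-3 mass of $3.2\pm0.6$ GeV. Oddball masses were also obtained by extrapolation in Ref. [7]. A later fit finds a similar slope and treats the comparison with lattice masses as qualitative [8]. These analyses assume that the trajectory measured at $t<0$ controls the amplitude at $t>0$.

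Recently, general constraints on higher-spin masses have been derived from positivity [9]. The strongest ones that need no assumption on the analytic form of trajectories are the concavity bounds of Berman and Riva [10], Huang, Lindwasser and Tsai [11], and Banerjee, Chakraborty, Gupta and Majumdar [12]. They concern massless external particles. In particular, Ref. [11] proves $M_3\ge(M_2+M_4)/2$, where $M_J$ is the lightest mass with spin at least $J$. These bounds express the convexity in $\sqrt t$ of the growth of a positive absorptive part, an idea also found in Ref. [13]. They do not use the size of the $C$-odd amplitude.

In this work, we bring in that information. Convexity fails for the odderon because its absorptive part is a difference, but subharmonicity survives. Harmonic measure has long been used to bound amplitudes from below in the physical region [14]. Here it connects the physical region to the spectrum. We obtain a stronger mass inequality, solve it for linear trajectories, and prove that it is optimal.

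Section II sets up the amplitudes and the assumptions. Section III derives the bounds and applies them to the fit of Ref. [5]. Section IV contains our conclusions, and Appendix A gives the construction that proves optimality.

## II. Formalism: amplitudes and assumptions

### A. Scattering amplitudes with proton spin

Let $m$ be the proton mass, and let $k$ and $\vartheta$ be the centre-of-mass momentum and angle. We write

$$4k^2=s-4m^2,\qquad \nu=\frac{s-u}{2}=s+\frac t2-2m^2,\qquad t=q^2,\quad q=x+iy .$$

The physical region lies on the imaginary $q$ axis, and the particle masses lie on the real axis.

We use the spin structures $K_S=(\bar u_3u_1)(\bar u_4u_2)$ and $K_V=(\bar u_3\gamma^\mu u_1)(\bar u_4\gamma_\mu u_2)$, with charge-conjugate spinors for an antiproton. The non-flip helicity elements of $K_V$ are $8k^2+4m^2\cos^2\frac\vartheta2$ and $(8k^2+4m^2)\cos^2\frac\vartheta2$. The single-flip and double-flip elements are $\pm m\sqrt s\sin\vartheta$ and $\pm4m^2\sin^2\frac\vartheta2$. At fixed $t$, therefore,

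$$K_V=2s\,\mathbb 1+O(1),\qquad K_S=O(1).\tag{1}$$

From the helicity amplitudes $\mathcal M$ we form

$$\mathcal A_V=\frac14\sum_{\rm spin}\mathcal M K_V^*,\qquad \mathcal A_S=\frac\nu4\sum_{\rm spin}\mathcal M K_S^* .\tag{2}$$

These are polynomial combinations of the five invariant amplitudes [15], so they have no kinematic singularities. Both obey the crossing relation $\mathcal A^{p\bar p}(\nu,t)=-\mathcal A^{pp}(-\nu,t)$. The $C$-even and $C$-odd parts are $\mathcal A^\pm=\frac12(\mathcal A^{pp}\pm\mathcal A^{p\bar p})$.

A particle of spin $J$ and mass $M$ gives a pole at $t=M^2$ whose residue has degree at most $J+1$ in $\nu$. For $P=C=(-1)^J$ the general vertex is

$$\epsilon_{\mu_1\dots\mu_J}\,\bar u_3\,(g_1\gamma^{\mu_1}+g_2Q^{\mu_1})\,Q^{\mu_2}\cdots Q^{\mu_J}u_1 ,$$

where $Q$ is the sum of the two proton momenta. The coupling of Ref. [5] has $J=3$ and $g_2=0$. The Dirac traces show that the coefficient of $\nu^{J+1}$ is proportional to $(g_1+2mg_2)^2$ in $\mathcal A_V$, and to $(2mg_1+(4m^2-M^2)g_2)^2$ in $\mathcal A_S$. These vanish together only if $g_1=g_2=0$. We therefore say that a pole has *spin $J$* when the larger of the two degrees is $J+1$.

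Our first assumption is the following.

**(A) Analyticity.** The only singularities of $\mathcal A_{S,V}$ are the real $s$- and $u$-channel cuts or poles, and isolated simple poles at positive $t$ with polynomial residues. The discontinuities in $s$ and $u$ have no singularities in $t$. For small $|t|$, the fixed-$t$ dispersion relation holds with three subtractions.

Three subtractions here correspond to the usual two for $\mathcal M$. Assumption (A) describes narrow exchanged states, as at tree level. We do not impose the Froissart bound. A pomeron with $\alpha_{\mathbb P}(0)>1$ eventually exceeds it, and so the model of Ref. [5] must also be read as a Born approximation.

### B. Positivity and the pomeron trajectory

The absorptive part of each reaction is a series $\sum_j(2j+1)\rho^j_{ab}(s)\,d^j_{\lambda_a\lambda_b}(\vartheta)$, where $a,b$ label helicity pairs. Let $\rho_j(s)$ be the sum of the traces of the matrices $\rho^j$ for $pp$ and $p\bar p$. We define

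$$\psi(x)=\inf\Big\{\lambda:\ \int^\infty\frac{ds}{s^{\lambda+1}}\sum_j(2j+1)\,\rho_j(s)\,e^{j|x|/k}<\infty\Big\}.\tag{3}$$

**(B) Positivity.** The matrices $\rho^j(s)$ are positive semidefinite. The function $\psi$ is finite for all $x$, and $1\le\psi(0)<2$.

The function $\psi$ is even and increases with $|x|$. By Hölder's inequality it is convex, and hence continuous.

Positivity gives $|\rho^j_{ab}|\le\rho_j$, and we also have $|d^j_{\lambda\lambda'}(\vartheta)|\le e^{j|{\rm Im}\,\vartheta|}$. For bounded $q$ and any $\varepsilon>0$, one has $|{\rm Im}\,\vartheta|\le(|x|+\varepsilon)/k$ at large $s$. Every absorptive helicity amplitude thus satisfies

$$\int^\infty\frac{ds}{s^{\lambda+1}}\,|{\rm Abs}\,\mathcal M(s,q^2)|<\infty\qquad\text{for }\lambda>\psi(x),\tag{4}$$

locally uniformly in $q$.

Next, let $\Phi(s,t)$ be the spin-averaged non-flip absorptive part, summed over the two reactions. It involves only $d^j_{00}=P_j(z)$ and $d^j_{11}=\frac{1+z}2P^{(0,2)}_{j-1}(z)$, with $z=1+t/2k^2$. Both have nonnegative Taylor coefficients in $t$. For $z=\cosh\eta$ and $j\ge1$, both are at least $P_{j-1}(z)$. Laplace's integral gives

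$$P_n(\cosh\eta)\ge\frac\varphi\pi\,e^{n\eta\cos\varphi},\qquad 0<\varphi<\frac\pi2 .$$

Taking $\varphi$ small shows that $\int^\infty ds\,s^{-\lambda-1}\Phi(s,x^2)$ diverges for $\lambda<\psi(x)$. Together with Eq. (4), this identifies $\psi$ as the pomeron trajectory, $\psi(x)=\alpha_{\mathbb P}(x^2)$.

Finally, fix a disc in the $q$ plane and choose $s_1$ large compared with its squared radius. Let $\mathcal A_{\rm low}$ be the Cauchy integral of the discontinuities below $s_1$. It is $O(1/\nu)$ and has no poles in $t$. For $N\ge3$, with $\nu_s=s+t/2-2m^2$,

$$\mathcal A-\mathcal A_{\rm low}=\sum_{n<N}c_n(t)\nu^n+\frac{\nu^N}{\pi}\int_{s_1}^\infty\frac{ds}{\nu_s^N}\left[\frac{A_R}{\nu_s-\nu}+\frac{(-1)^NA_L}{\nu_s+\nu}\right].\tag{5}$$

Here $A_R$ and $A_L$ are the right and left discontinuities. The $c_n$ are the Taylor coefficients of the left side at $\nu=0$, so they are meromorphic and have poles only where $\mathcal A$ does. Equation (5) holds for small $t$ by (A). By Eqs. (1) and (4), it continues to the part of the disc where $\psi(x)+1<N$.

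## III. Results and discussions

### A. Mass bound for a general odderon

Let $\alpha_{\mathbb O}$ be a continuous function on an interval $I=[-T,0]$, where $0<T\le\infty$. We describe the odderon only by the upper bound

$$|\mathcal A^-_{S,V}(\nu=i\sigma,t)|\le\sigma^{1+\alpha_{\mathbb O}(t)+o(1)},\qquad\sigma\to\infty,\quad t\in I.\tag{6}$$

The odderon need not be a Regge pole. Let $\mathcal S$ be the set of subharmonic functions $v$ on the $q$ plane that satisfy

$$v(x+iy)\le\psi(x)\ \text{ everywhere},\qquad v(iy)\le\alpha_{\mathbb O}(-y^2)\ \text{ for }-y^2\in I,\tag{7}$$

and define $H(x)=\sup_{v\in\mathcal S}v(x)$.

**Result 1.** *Under (A), (B) and Eq. (6), every $C$-odd pole of spin $J$ and mass $M$ obeys*

$$J\le H(M).\tag{8}$$

*Proof.* Choose the projection in which the residue has degree $J+1$. On a large disc, set

$$f_\sigma(q)=\Pi(q^2)\,\mathcal A^-(i\sigma,q^2)/\sigma ,$$

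where the polynomial $\Pi$ has simple zeros exactly at the poles in the disc. For large $\sigma$, the function $f_\sigma$ is holomorphic there.

Near a given $q$, take a non-integer $\lambda>\psi(x)+1$, and use Eq. (5) with $N=\lceil\lambda\rceil$. We have $|\nu_s\pm i\sigma|\ge{\rm const}\cdot(s+\sigma)$ and

$$\frac{\sigma^N}{s^N(s+\sigma)}\le\frac{\sigma^\lambda}{s^{\lambda+1}} .$$

The integral is therefore $O(\sigma^\lambda)$ by Eq. (4). The polynomial is $O(\sigma^{N-1})$ after multiplication by $\Pi$.

It follows that the subharmonic functions $\log|f_\sigma|/\log\sigma$ are locally uniformly bounded above. Their upper limit $U$, taken along integer $\sigma$, satisfies $U(q)\le\psi(x)$. It does not depend on the choice of disc. At the pole, $f_\sigma(M)$ is proportional to the residue divided by $\sigma$, so $U(M)=J$.

The upper semicontinuous regularization $U^*\ge U$ is subharmonic by the Brelot–Cartan theorem [16]. It is at most $\psi(x)$ because $\psi$ is continuous.

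It remains to check the second condition in Eq. (7). Take $q_0=iy_0$ with $-y_0^2\in I$. Slit a small disc around $q_0$ along a radius on which Eq. (6) holds. The Poisson inequality and Fatou's lemma give

$$U\le\Omega\,\max_{\rm slit}\alpha_{\mathbb O}+(1-\Omega)\,C$$

in the slit disc, where $\Omega$ is the harmonic measure of the slit and $C$ is a constant. Since $\Omega\to1$ at $q_0$, shrinking the disc gives $U^*(q_0)\le\alpha_{\mathbb O}(-y_0^2)$.

Thus $U^*\in\mathcal S$, and $J\le U^*(M)\le H(M)$. ∎

To compare with Refs. [10–12], let $n\ge2$ be even, and let $M_n$ be the mass of the lightest $C$-even pole with spin at least $n$. Then

$$\psi(M_n)\le n.\tag{9}$$

Indeed, suppose that $\psi(x_0)=n$. By Eqs. (1), (4) and (5), the coefficient $c_{n+1}$ of $\mathcal A_V^+$ equals

$$\frac2\pi\int_{s_1}^\infty\frac{ds}{s^{n+1}}\,\Phi(s,t)$$

plus a function that is analytic for $\psi(x)<n+1$. The integral is a power series in $t$ with nonnegative coefficients and radius of convergence $x_0^2$. Pringsheim's theorem makes $t=x_0^2$ a singular point, and by (A) it must be a pole. Hence $M_n\le x_0$, which gives Eq. (9).

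If we discard the odderon information, Eq. (8) reduces to $J\le\psi(M)$. Convexity and Eq. (9) then give $M(3^{--})\ge(M_2+M_4)/2$. This is the known inequality, now for massive protons with spin.

Keeping the odderon gives more. Suppose that $\alpha_{\mathbb O}(t)\le a<J$ for all $t\le0$. The three-lines theorem on the strip $0\le x\le M_n$ gives $v(x)\le a+(n-a)x/M_n$. Therefore

$$M\ge\frac{J-a}{n-a}\,M_n\qquad\text{for every even }n>J.\tag{10}$$

A weak odderon thus requires a heavy oddball, whatever the shapes of the trajectories.

### B. Mass formula for linear trajectories

We now take

$$\psi(x)=\alpha_0+\alpha'x^2,\qquad\alpha_{\mathbb O}(t)=a+\beta t\ \text{ for all }t\le0,\qquad\delta=\alpha_0-a>0 .$$

For $0<\beta<\alpha'$, define

$$\sin^2\theta=\frac\beta{\alpha'}\quad\Big(0<\theta<\frac\pi2\Big),\qquad c^2=\frac{\delta}{\alpha'\theta\sin\theta\cos\theta}.\tag{11}$$

**Result 2.** *For $0<\beta<\alpha'$,*

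$$H(x)=\begin{cases}a+\beta x^2+\dfrac\delta\theta\left[\arcsin\dfrac xc+\dfrac xc\sqrt{1-\dfrac{x^2}{c^2}}\,\right],&0\le x\le c\sin\theta,\\[3mm]\alpha_0+\alpha'x^2,&x\ge c\sin\theta.\end{cases}\tag{12}$$

*For $\beta=\alpha'$, one has $H(x)=a+\alpha'x^2$. For $\beta>\alpha'$, there is no $C$-odd pole.*

*Proof.* Put $q=c\sin\zeta$ with $\zeta=\xi+i\omega$. The strip $0<\xi<\theta$ maps conformally onto the region between the imaginary axis and one branch of a hyperbola. On this region consider the harmonic function

$$h={\rm Re}\Big[a+\beta q^2+\frac\delta\theta\,(\zeta+\sin\zeta\cos\zeta)\Big].\tag{13}$$

We insert $x=c\sin\xi\cosh\omega$ and $y=c\cos\xi\sinh\omega$, and use Eq. (11). This gives the identity

$$\frac{\psi-h}{\alpha'c^2}=\cos\theta\,\big[(\theta-\xi)\sin\theta-\sin\xi\,\sin(\theta-\xi)\big]+\sinh^2\omega\,\sin^2(\theta-\xi).\tag{14}$$

The right side is positive for $0\le\xi<\theta$, and it vanishes with its gradient at $\xi=\theta$. On the imaginary axis, $h=a-\beta y^2$.

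Extend $h$ by $\psi$ beyond the hyperbola, and then evenly in $x$. The extension is $C^1$ across the hyperbola, and its Laplacian is $0$ on one side and $2\alpha'$ on the other. On the imaginary axis,

$$\partial_xh(0^+,y)=\frac{2\delta}{\theta c}\cosh\omega>0 ,$$

so the kink there is convex. The extension is therefore subharmonic and belongs to $\mathcal S$.

Now take any $v\in\mathcal S$. The function $v-h$ is subharmonic in the strip and nonpositive on its edges. By Eq. (14) it is at most $Ce^{2|\omega|}$. Since $2<\pi/\theta$, the Phragmén–Lindelöf principle gives $v\le h$. This proves Eq. (12).

For $\beta\ge\alpha'$, the hypothesis also holds with any smaller slope. Let that slope increase to $\alpha'$. Then $c\to\infty$, and $\zeta\to0$ at fixed $q$, so

$$v\le{\rm Re}(a+\alpha'q^2)$$

on the whole plane. If $\beta=\alpha'$, the right side itself belongs to $\mathcal S$. If $\beta>\alpha'$, the difference of the two sides is subharmonic and bounded above, hence constant. It also tends to $-\infty$ along the imaginary axis, so $v\equiv-\infty$. ∎

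The function $H$ is strictly increasing for $x\ge0$. For $J>\alpha_0$, Eq. (8) therefore reads

$$M\ge\mu_J,\qquad H(\mu_J)=J.\tag{15}$$

This is strictly stronger than the pomeron bound $M^2\ge(J-\alpha_0)/\alpha'$ exactly when

$$J<\alpha_0+\delta\,\frac{\tan\theta}{\theta}.\tag{16}$$

For equal slopes it is stronger at every spin, and it becomes

$$M^2\ge\frac{J-a}{\alpha'}.\tag{17}$$

The right side is the mass formula of Ref. [5]. Here it is a proved inequality for every $C$-odd pole, with no assumption about the odderon at positive $t$.

The restriction $\beta\le\alpha'$ is familiar from eikonal models [17], and it is a form of Hardy's uncertainty principle [18]. Equation (13) was found from the classical Schwarz function of a hyperbola [19].

### C. Optimality and the validity of linear extrapolation

**Result 3.** *Let $\psi(x)=\alpha_0+\alpha'x^2$, with $1\le\alpha_0<2$ and $\alpha'>0$. Let $I$ and $\alpha_{\mathbb O}$ be arbitrary, as in Eq. (6). Suppose that $J\ge3$ is odd and $J<H(M)$. For any real $g\ne0$, there is an amplitude satisfying (A), (B) and Eq. (6) whose only $C$-odd pole in $t$ is*

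$$\frac{g\,\nu^{J-1}K_V}{M^2-t}.$$

*At fixed $g$, this amplitude can be suppressed by an arbitrarily small factor throughout $t\le0$.*

The proof is given in Appendix A. Such an amplitude may be added to any other one that obeys the same assumptions. Hence every mass above $\mu_J$ occurs, and no better bound follows from those assumptions.

We can now decide when a fitted line determines the mass. Keep the linear trajectories of Section III B, with $0<\beta\le\alpha'$. Suppose that

$$\mathcal A^-(i\sigma,t)=b(t)\,\sigma^{1+a+\beta t}+R,\qquad|R|\le\sigma^{1+a+\beta t-\Delta+o(1)}\quad(t\le0).\tag{18}$$

Here $b$ is meromorphic with simple poles, including the signature pole at $M_{\rm lin}^2=(J-a)/\beta$. The number $\Delta>0$ measures the suppression of all other $C$-odd exchanges. Let $H_\Delta$ be the function of Result 2 with $a$ replaced by $a-\Delta$.

**Result 4.** *If $H_\Delta(M_{\rm lin})<J$, the amplitude has a pole of spin $J$ at $M_{\rm lin}$. If $H_\Delta(M_{\rm lin})>J$, a spin-$J$ term with the coupling of Ref. [5] can be removed from this mass. This can be done while preserving (A), (B) and Eq. (18), with the same $b(t)$ and an arbitrarily small change at $t\le0$.*

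*Proof.* Since ${\rm Re}(a+\beta q^2)\le\psi(x)$, the proof of Result 1 applies to $R$. The residue of $R$ at $M_{\rm lin}^2$ thus grows at most like $\sigma^{1+H_\Delta(M_{\rm lin})+o(1)}$. In the first case it cannot cancel the term $\sigma^{1+J}$ that comes from $b$. In the second case we apply Result 3 with the odderon bound $a-\Delta+\beta t$, and choose $g$ to cancel the spin-$J$ term. ∎

Write $x=c\sin\xi$. Equation (12) gives $\partial H/\partial a=1-\xi/\theta>0$ on its first branch. The two cases are therefore separated by a single value $\Delta_*$, which solves $H_{\Delta_*}(M_{\rm lin})=J$. For equal slopes $\Delta_*=0$, so any gap makes the extrapolation exact.

### D. Numerical values and discussion

We use the pomeron of Ref. [5], with $\alpha_0=1.0808$ and $\alpha'=0.25\ {\rm GeV}^{-2}$. Table I lists direct evaluations of Eqs. (12) and (15). No new fit is involved.

| Odderon bound for $t\le0$ | $\mu_3$ | $\mu_5$ | $\mu_7$ | $M_{\rm lin}$ for $J=3$ |
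|---|---|---|---|---|
| none (pomeron only) | 2.77 | 3.96 | 4.87 | – |
| $1.062+0.189\,t$ [5] | 2.77 | 3.96 | 4.87 | 3.20 |
| $-0.88+0.23\,t$ [4] | 3.01 | 3.99 | 4.87 | 4.11 |
| $-0.88+0.25\,t$ | 3.94 | 4.85 | 5.61 | 3.94 |

*Table I. Optimal lower bounds on oddball masses, in GeV. With $M_2$ and $M_4$ on the same pomeron line, $(M_2+M_4)/2=2.67$ GeV.*

For the low-intercept odderon of Ref. [4], the spin-3 bound rises from 2.77 to 3.01 GeV. It reaches 3.94 GeV if the slopes are equal.

The odderon fitted in Ref. [5] lies too close to the pomeron to satisfy Eq. (16), so it does not raise the bound. Result 3 then shows that every mass above 2.77 GeV is compatible with that fit. This remains true if the fit is trusted only on a finite range of $t$, because shrinking $I$ can only increase $H$.

For the same parameters, $\theta=1.054$ and $M_{\rm lin}^2=10.25\ {\rm GeV}^2$. Solving $H_\Delta(M_{\rm lin})=3$ gives

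$$\Delta_*\simeq3.8 .\tag{19}$$

The value 3.2 GeV is therefore guaranteed only if all other $C$-odd exchanges are smaller by this power of $s$. Ordinary $\omega$ exchange, with intercept near $1/2$, is much larger than that.

Equation (8) can also be read in the opposite direction: an oddball that couples to the proton forces an odderon. For a $3^{--}$ state at 3.2 GeV, a bound $a+\beta t$ on the $C$-odd amplitude is possible only if

- $a\ge0.44$, when $\beta=\alpha'$;
- $a\gtrsim-2.7$, when $\beta=0.189\ {\rm GeV}^{-2}$.

## IV. Conclusions

In this work, we studied what the odderon in $pp$ and $p\bar p$ elastic scattering implies for the oddball spectrum. Every $C$-odd state obeys $J\le H(M)$. This inequality contains the recent odd-spin bound and extends it to massive protons with spin. It is strictly stronger in the range given by Eq. (16). For linear trajectories, Eq. (12) replaces the extrapolated mass formula by an optimal bound, and Result 4 states when the extrapolation is itself valid.

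These results assume narrow exchanged states, and the closed formula needs the linear odderon bound for all $t\le0$. Optimality is relative to assumptions (A) and (B). Our examples do not impose $t\leftrightarrow u$ antisymmetry, which Ref. [5] also omits. Nor do they impose nonlinear unitarity or positivity of all $t$-channel residues. Whether these further conditions strengthen the bound remains open.

## Appendix A: Construction of the amplitudes

We prove Result 3, in units where $4m^2=1$. We first build a $C$-odd term with the required pole, and then dominate its absorptive part by a pomeron. Domination by a positive background is also used in the constructions reviewed in Ref. [20]. Constants $C$ may change from line to line.

**1. Entire functions of $t$.** Choose $v\in\mathcal S$ with $v(M)>J$. Replace it by the maximum of $v(\pm q)$ and $v(\pm\bar q)$, which is still in $\mathcal S$, and write $v(M)=J+2\kappa$ with $\kappa>0$. Then $\tilde v(t)=v(\sqrt t)$ is subharmonic.

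We use the following case of the Ohsawa–Takegoshi theorem [21]. There is an absolute constant $C$ such that, for every subharmonic $\phi$ on $\mathbb C$ with $\phi(t_0)>-\infty$, some entire function $f$ satisfies

$$f(t_0)=1,\qquad\int\frac{|f|^2e^{-\phi}\,d^2t}{(1+|t-t_0|^2)^2}\le Ce^{-\phi(t_0)}.$$

Apply it with $t_0=M^2$ and $\phi=2n\tilde v$ to obtain $f_n$, and set $f_0=1$. Averaging with $\overline{f_n(\bar t)}$ makes $f_n$ real on the real axis. The mean-value inequality gives, for $0<\epsilon\le1$,

$$|f_n(t)|\le\frac C\epsilon(1+|t|)^2\exp\Big[n\Big(\sup_{|t'-t|\le\epsilon}\tilde v(t')-J-2\kappa\Big)\Big].\tag{A1}$$

Define

$$E_n=e^{t-M^2}f_n,\qquad D_n=\frac{E_{n+1}-E_n}{M^2-t}.$$

The $D_n$ are entire because $E_n(M^2)=1$.

For fixed $t\in I$, upper semicontinuity and Eq. (A1) with a small fixed $\epsilon$ give

$$|E_n(t)|\le C_t\,e^{n(\alpha_{\mathbb O}(t)-J)}.\tag{A2}$$

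For general $t$, take $\epsilon=(n+1)^{-2}$, so that $|x|$ varies by at most $1/(n+1)$ on the disc. For $D_n$, also use the maximum principle on $|t-M^2|\le\epsilon$. Powers of $n$ are absorbed by $e^{-\kappa n}$. For some $B>0$ we obtain

$$|E_n|+|D_n|\le C\exp\Big[n(\psi(x)-J-\kappa)+Bx^2-\tfrac12y^2\Big].\tag{A3}$$

**2. Spatial profiles.** Write $D_n(-\mathbf p^2)=\int d^3r\,V_n(r)\,e^{i\mathbf p\cdot\mathbf r}$. In the inverse transform, shift the component of $\mathbf p$ along $\mathbf r$ by $-iX$, with $X\ge0$. On the shifted contour, $|x|\le X$ and $y^2\ge|{\rm Re}\,\mathbf p|^2-X^2$. With $B'=B+\frac12$, Eq. (A3) gives

$$|V_n(r)|\le C\exp\big[n(\alpha_0-J-\kappa)+(\alpha'n+B')X^2-Xr\big].$$

Let $G_\tau(r)$ be the positive Gaussian whose Fourier transform is $e^{(\alpha'\tau+B')t}$. Choosing $X=r/[2(\alpha'n+B')]$, we find

$$|V_n(r)|\le Ce^{n(\alpha_0-J)}\int_n^{n+1}d\tau\,G_\tau(r).\tag{A4}$$

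**3. The $C$-odd term.** Let $L=\log(1-s)$ and $\Theta(L)=\pi^{-1/2}\int_{-\infty}^Le^{-z^2}dz$. Define

$$F_-(s,t)=\Big(s+\frac{M^2-1}2\Big)^{J-1}\left[\frac{E_0(t)}{M^2-t}+\sum_{n\ge0}D_n(t)\,\Theta(L-n)\right].\tag{A5}$$

The series converges locally uniformly, since $\Theta(L-n)$ falls like a Gaussian in $n$. Thus $F_-$ has the cut $s\ge1$ and a single pole in $t$, with coefficient $\nu^{J-1}$.

Summation by parts turns the bracket into $(M^2-t)^{-1}\sum_nE_n\chi_n(L)$. Here $\chi_0=1-\Theta(L)$ and $\chi_n=\Theta(L-n+1)-\Theta(L-n)$. For ${\rm Re}\,L\ge0$ and $|{\rm Im}\,L|\le\pi$, one has $|\chi_n|\le Ce^{-({\rm Re}\,L-n)^2/2}$. Equations (A2) and (A3) then give

$$F_-=O(|s|^{\alpha_{\mathbb O}(t)-1})\ \text{ for }t\in I,\qquad F_-=O(|s|^{\psi(x)-1})\ \text{ for complex }t.\tag{A6}$$

On the cut, ${\rm Re}\,L=\log(s-1)$ and $|{\rm Im}\,\Theta(L-n)|\le Ce^{-({\rm Re}\,L-n)^2}$. Moreover, $|{\rm Re}\,L-n|\ge|\log s-n|-\log2$. By Eq. (A4), the spatial profile of ${\rm Abs}\,F_-$ is therefore bounded in modulus by $C\,W(s,r)$, where

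$$W(s,r)=\int_0^\infty d\tau\,e^{-(\log s-\tau)^2/2}\,e^{\tau(\alpha_0-1)}\,G_\tau(r).\tag{A7}$$

**4. The pomeron.** Put $\alpha=\alpha_0+\alpha't$. The Fourier transform of $W$ is

$$w(s,t)=\sqrt{2\pi}\,e^{B't+(\alpha-1)^2/2}\,s^{\alpha-1}+w_1(s,t),$$

where $w_1$ is entire in $t$ and falls faster than every power of $s$. Define

$$F_+(s,t)=\frac s\pi\int_1^\infty\frac{ds'\,w(s',t)}{s'(s'-s)}.$$

This converges near $t=0$. Expanding the kernel in $s/s'$ continues it meromorphically to all $t$. Its poles are simple and lie at $\alpha=2,3,\dots$, with residues proportional to $s^{\alpha-1}$.

**5. The full amplitude.** We set

$$\mathcal M^{pp,\,p\bar p}=K_V\Big\{\Lambda\,[F_+(s,t)-F_+(u,t)]\pm\frac g2\,[F_-(s,t)+F_-(u,t)]\Big\}.\tag{A8}$$

The structure $K_V$ is $C$-odd, so crossing holds. Equation (A6) and the form of $F_+$ give assumption (A) and Eq. (6). The only $C$-odd pole in $t$ is the required one.

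It remains to check positivity. The helicity elements in Section II A show that $K_V$ has only the partial waves $j=0$ and $j=1$. The nonzero eigenvalues of $(2j+1)K_V^j$ are

$$8k^2,\ \ 8k^2+4m^2\quad(j=0),\qquad 8k^2,\ \ 8k^2+12m^2\quad(j=1).$$

Thus $K_V$ is a positive operator on two-particle states of fixed energy.

For large $\Lambda$, Eq. (A7) shows that the absorptive part of the braces in Eq. (A8) has a nonnegative profile $V(r)$ in both reactions. Each absorptive amplitude then has the form

$$\int d^3r\,V(r)\;e^{i\mathbf k'\cdot\mathbf r}\,K_V\,e^{-i\mathbf k\cdot\mathbf r},$$

where $\mathbf k$ and $\mathbf k'$ are the initial and final momenta. This is a positive mixture of unitary conjugates of $K_V$, so every $\rho^j$ is positive semidefinite. The form of $w$ gives $\psi(x)=\alpha_0+\alpha'x^2$, and hence (B) holds.

Finally, multiply Eq. (A8) by $e^{\lambda(t-M^2)}$ with $\lambda>0$. This convolves $V$ with a positive Gaussian. It leaves the $C$-odd residue and both exponents unchanged, and it reduces the amplitude at $t\le0$ by at least the factor $e^{-\lambda M^2}$. Since $\lambda$ is arbitrary, Result 3 follows. ∎
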